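# Nonlinear Pólya urns follow Lebesgue-typical orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a nonlinear Pólya urn with any number of colours is asymptotic to one orbit of its mean-field flow, whose random starting point has a continuous, strictly positive density. The hypothesis is a transversality condition satisfied by all two-colour urns and all structurally stable flows. The error is small enough to transfer events of polynomially small probability. We deduce a sharp form of Franchini's conjecture on the region where the usual large deviation rate vanishes, a large deviation principle at speed $\log n$ in every dimension, and equidistribution towards SRB measures. Without any transversality, we show that a point is a possible limit of the urn if and only if its basin has positive volume. Throughout, the urn function is $C^2$ and gives every colour positive probability.

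## 1. Introduction

### The model

Let $\Delta=\{x\in\mathbb R^d: x^i\ge0,\ \sum_i x^i\le1\}$, and let $\pi:\Delta\to\operatorname{int}\Delta$ be $C^2$. An urn contains balls of colours $0,\dots,d$, with any fixed nonempty initial composition. When it holds $n$ balls, $x_n\in\Delta$ lists the proportions of colours $1,\dots,d$. The next ball has colour $i\ge1$ with probability $\pi^i(x_n)$, and colour $0$ otherwise.

Extend $\pi$ to a $C^2$ map $\mathbb R^d\to\operatorname{int}\Delta$ that is constant outside a compact set. Let $\Phi_t$ be the flow of $F(x)=\pi(x)-x$, and put $f=\Phi_{\log2}$. Then
$$\Phi_ty=e^{-t}y+\int_0^te^{s-t}\pi(\Phi_sy)\,ds.\tag{1}$$
So all orbits approach the convex hull $Q\subset\operatorname{int}\Delta$ of the range of $\pi$, and convex sets containing $\Delta$ are forward invariant. The global attractor $\mathcal A=\bigcap_{t\ge0}\Phi_t\Delta$ lies in $Q$.

### Previous results

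*Where can the urn end up?* For two colours, Hill, Lane and Sudderth [HLS] showed that downcrossings are possible limits and upcrossings are not. Pemantle [P91] treated touchpoints. With more colours, attractors are reached with positive probability [B99], while linearly unstable equilibria and normally hyperbolic unstable sets are avoided [P90, B99, RT]. For Morse–Smale flows this gives a complete answer, due to Benaïm and Hirsch [BH]. These criteria do not decide general degenerate equilibria, and they do not identify the statistics of the urn on a chaotic attractor. Benaïm [B96] showed that the process is asymptotic to some orbit when the flow contracts slowly enough, but that theorem does not describe the law of the orbit.

*How unlikely are other outcomes?* Franchini [F17] proved a large deviation principle at speed $n$ for two colours; see [BWZ, F26] for later work at that speed. The rate vanishes on the whole interval $\mathcal A$ between the extreme zeros of $F$. He conjectured [F17, §2.2] that an interval between two zeros has probability $n^{1-\pi'(s)+o(1)}$, where $s$ is the adjacent unstable zero; see also [F25]. For small noise of constant intensity, Kifer [K] related random perturbations of hyperbolic sets to SRB measures and topological pressure.

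To my knowledge, Theorems A–D below are new.

### Results

Say that $x\in\mathcal A$ satisfies $(T_\beta)$ if $\mathbb R^d$ is spanned by vectors $v$ with
$$\inf_{t\in\mathbb R}e^{\beta t}|D\Phi_t(x)v|=0.$$
This is a weighted version of Mañé's form of strong transversality [M].

**Theorem A.** *Suppose that, for some $\beta\in(0,\frac12)$, every point of $\mathcal A$ satisfies $(T_\beta)$. Then, on an extension of the probability space, there is a random point $Y\in\mathbb R^d$ such that, for some $c,C>0$:*

1. *$\mathbb P\big(|x_k-\Phi_{\log k}Y|>k^{-\beta}\text{ for some }k\ge n\big)\le Ce^{-n^c}$ for all $n$.*
2. *$Y$ has a continuous density $\rho$ with $0<\rho(y)\le Ce^{-|y|^c}$ for all $y$.*

*The hypothesis holds in each of these cases:*

* *(a) $d=1$;*
* *(b) the flow satisfies Axiom A and strong transversality;*
* *(c) $\langle v,D\pi(x)v\rangle>\frac12|v|^2$ for all $x\in\mathcal A$ and $v\neq0$.*

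Case (b) is the class of structurally stable flows, which is generic for three colours [BH]. Case (c) needs no hyperbolicity. It includes $\pi=\mathrm{id}+\epsilon V$ for any $C^2$ field $V$ pointing strictly into $\Delta$ and small $\epsilon>0$.

Call a Borel set $\mathcal P$ of sequences an *asymptotic property* if it is unchanged by adding sequences that tend to $0$. Put $S_{\mathcal P}=\{y:(\Phi_{\log n}y)_n\in\mathcal P\}$. Theorem A gives
$$\mathbb P\big((x_n)\in\mathcal P\big)=\int_{S_{\mathcal P}}\rho.$$
Thus the urn has an asymptotic property almost surely exactly when Lebesgue-almost every orbit has it. For limit points, no transversality is needed.

**Theorem B.** *For every $\pi$ as above and every Borel set $E$,*
$$\mathbb P(x_n\text{ converges to a point of }E)>0\iff \operatorname{Leb}\{y\in\Delta:\Phi_ty\text{ converges to a point of }E\}>0.$$
*The same equivalence holds for convergence to any given periodic orbit.*

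Some smoothness is necessary. By [P91], the equivalence can fail at a touchpoint where $\pi$ has a corner.

In case (b), let $\Lambda_1,\dots,\Lambda_q$ be the basic sets, and let $W^u(\Lambda_i)$ be their unstable sets. Define
$$\gamma_i=\inf_\mu\Big\{\int\lambda^+d\mu-h_\mu(\Phi_1)\Big\},\qquad I(x)=\min\{\gamma_i:x\in\overline{W^u(\Lambda_i)}\}.$$
Here $\mu$ ranges over invariant probability measures on $\Lambda_i$, $\lambda^+$ is the sum of the positive Lyapunov exponents, and $h_\mu$ is entropy. For an equilibrium, $\gamma_i$ is the sum of the positive real parts of the eigenvalues of $DF$. With $\min\emptyset=\infty$, the function $I$ is finite exactly on $\mathcal A$.

**Theorem C.** *Assume Axiom A and strong transversality.*

1. *For every Borel set $E$,*
$$-\inf_{\operatorname{int}E}I\le\liminf_n\frac{\log\mathbb P(x_n\in E)}{\log n}\le\limsup_n\frac{\log\mathbb P(x_n\in E)}{\log n}\le-\inf_{\overline E}I.$$
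2. *Almost surely $x_n$ approaches one of the attractors $\Lambda_i$, and $\frac1{\log n}\sum_{k\le n}\frac1k\delta_{x_k}$ converges to its SRB measure $\mu_i$. Each attractor is selected with a probability $\omega_i>0$.*
3. *If every attractor is an equilibrium or is topologically mixing, then $x_n$ converges in law to $\sum_i\omega_i\mu_i$.*

**Theorem D.** *Let $d=1$ and $a<b$. Suppose $[a,b]$ lies between two zeros of $F$ and contains none. Put $s=\lim_{t\to\infty}\Phi_{-t}a$ and $\lambda=\pi'(s)-1\ge0$. Then*
$$\mathbb P(a\le x_n\le b)\sim\rho(s)\,\big(\Phi_{-\log n}b-\Phi_{-\log n}a\big)=n^{-\lambda+o(1)}.$$
*If $\lambda>0$, this is asymptotic to $\rho(s)\,(H(b)-H(a))\,n^{-\lambda}$, where*
$$H(x)=(x-s)\exp\int_s^x\Big(\frac{\lambda}{F(u)}-\frac1{u-s}\Big)du.$$
*If $|F(x)|\sim\kappa|x-s|^k$ near $s$, with $\kappa>0$ and $k\ge2$, it is asymptotic to*
$$\rho(s)\,\kappa\,\big((k-1)\kappa\log n\big)^{-k/(k-1)}\int_a^b\frac{dx}{|F(x)|}.$$

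This proves Franchini's conjecture, with exact asymptotics, for $C^2$ urn functions with values in $(0,1)$. For example, suppose the new ball follows the majority of three draws with probability $p\in(\frac56,1)$. Then these probabilities are asymptotic to a constant times $n^{5/2-3p}$. Urn functions that attain $0$ or $1$ are not covered.

### Method

At the times $2^j$, the urn is a pseudo-orbit of $f$ with nearly Gaussian jumps (§2). We change variables from a pseudo-orbit to a nearby true orbit together with the jumps. The key point is that the Jacobian is bounded above and below independently of the length of the orbit (§3). Integrating out the jumps gives the density of $Y$ (§§4–5). Section 3 borrows Moser's path method and the exponential weights of Combes and Thomas.

The constants $c,C>0$ may change from line to line. For $|t|\le\log 2$, the first two derivatives of $\Phi_t$ are bounded and uniformly continuous, since $\Phi_t$ is affine outside a compact set.

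## 2. One dyadic block

Let $\mathcal N_\Sigma$ be the centred Gaussian density with covariance $\Sigma$. Fix a smooth probability density $\varphi$ that is positive exactly on the open unit ball, and put $\varphi_h=h^{-d}\varphi(\cdot/h)$.

**Lemma 1.** *(a) For $n\le N\le2n$ and $r>0$,*
$$\mathbb P\big(|x_N-\Phi_{\log(N/n)}x_n|>r\mid x_n\big)\le Ce^{-cnr^2}.$$

*(b) There is a bounded, Lipschitz, uniformly positive definite matrix function $\Sigma$ on $\mathbb R^d$ with the following property. If $0<\alpha\le\frac1{2d+10}$ and $h=(2n)^{-1/2-\alpha}$, then*
$$\sup_w\big|\mathbb E[\varphi_h(w-x_{2n})\mid x_n=x]-\mathcal N_{\Sigma(x)/n}(w-f(x))\big|\le Cn^{d/2-\alpha}.$$

*Proof.* Write $x_{k+1}=x_k+(F(x_k)+\zeta_{k+1})/(k+1)$. The $\zeta_{k+1}$ are bounded martingale differences with conditional covariance $\Gamma(x_k)$, where $\Gamma=\operatorname{diag}(\pi)-\pi\pi^T$ is Lipschitz and uniformly positive definite. We have
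$$x_{k+1}=\Phi_{\log((k+1)/k)}x_k+\zeta_{k+1}/k+O(k^{-2}).$$
Telescoping $\Phi_{\log(N/k)}x_k$ and using Taylor's formula gives
$$x_N-\Phi_{\log(N/n)}x_n=\sum_{k=n}^{N-1}\frac1kD\Phi_{\log(N/k)}(x_k)\,\zeta_{k+1}+O(1/n).\tag{2}$$
Azuma's inequality proves (a).

For (b), take $N=2n$, condition on $x_n=x$, and set
$$\Psi(s,u)=s^{-2}D\Phi_{\log(2/s)}(u)\,\Gamma(u)\,D\Phi_{\log(2/s)}(u)^T,\qquad\Sigma(x)=\int_1^2\Psi(s,\Phi_{\log s}x)\,ds.$$
Multiply (2) by $\sqrt n$. The $k$th summand is then $O(n^{-1/2})$ and has conditional covariance $\Psi(k/n,x_k)/n$. By (a), this is within $O(n^{-3/2})$ in $L^1$ of the deterministic matrix $V_k=\Psi(k/n,\Phi_{\log(k/n)}x)/n$. Hence the characteristic functions $\chi_k$ of the partial sums satisfy
$$|\chi_{k+1}(\theta)-e^{-\theta^TV_k\theta/2}\chi_k(\theta)|\le C(1+|\theta|)^4n^{-3/2}.$$
Also $\sum_kV_k=\Sigma(x)+O(1/n)$. So $X=\sqrt n\,(x_{2n}-f(x))$ satisfies
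$$|\mathbb Ee^{i\theta\cdot X}-e^{-\theta^T\Sigma(x)\theta/2}|\le C(1+|\theta|)^4n^{-1/2}.$$
Put $b=h\sqrt n\asymp n^{-\alpha}$. By Fourier inversion, $\mathbb E\varphi_b(\cdot-X)$ differs from $\mathcal N_{\Sigma(x)}*\varphi_b$ by at most
$$Cn^{-1/2}\int(1+|\theta|)^4|\hat\varphi(b\theta)|\,d\theta\le Cn^{-1/2+(d+4)\alpha}\le Cn^{-\alpha}.$$
Finally $|\mathcal N_{\Sigma(x)}*\varphi_b-\mathcal N_{\Sigma(x)}|\le Cb$. Rescaling gives (b). ∎

## 3. Shadowing with bounded Jacobian

This section is deterministic. Let $K$ be either $\Delta$ or a compact invariant set. Assume $(T_\beta)$ on $K\cap\mathcal A$ for some $\beta\ne0$, of either sign. Write $K^r$ for the open $r$-neighbourhood of $K$.

For integers $m<J$, a *string* is a sequence $z=(z_j)_{m\le j\le J}$ in $\mathbb R^d$. Its jumps, and the true orbit of a point $y$, are
$$G(z)=(z_j-f(z_{j-1}))_{m<j\le J},\qquad o(y)=(f^{j-m}y)_{m\le j\le J}.$$
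Choose weights $w_j$ proportional to $2^{\beta j}$, with $\min_{m\le j\le J}w_j=1$. On strings and on jump sequences, use the Hilbert norm $\|v\|^2=\sum_j w_j^2|v_j|^2$. Then
$$\|v\|_\infty:=\max_j|v_j|\le\|v\|,\qquad \sum_j1/w_j\le C.$$
**All constants in this section are independent of $m$ and $J$.**

**Lemma 2.** *For small $\sigma>0$, the derivative $A(z)=DG(z)$ satisfies $\|A(z)^*u\|\ge c\|u\|$ on the open set*
$$\Omega=\{z:\ z_j\in K^{4\sigma}\text{ for all }j,\ \ \|G(z)\|_\infty<\sigma\}.$$

*Proof.* Within this proof, multiply the $j$th entries of all vectors by $w_j$. The norms become Euclidean, and
$$(A^*u)_j=u_j-2^\beta Df(z_j)^Tu_{j+1}\quad(m\le j\le J),\qquad u_m=u_{J+1}=0.$$

We first claim that $\|u\|_\infty\le C\|A^*u\|_\infty$ for small $\sigma$. Otherwise there are examples with $\sigma\to0$, $\|u\|_\infty=1$ and $\|A^*u\|_\infty\to0$. Shift the indices so that $|u_0|=1$. The matrices $Df$ and their inverses are bounded, and $u$ vanishes at both ends. This forces $m\to-\infty$ and $J\to\infty$.

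A subsequence converges coordinatewise to a full orbit $(f^jx)_{j\in\mathbb Z}$ in $K$ and a bounded sequence $u$ with $u_j=2^\beta Df(f^jx)^Tu_{j+1}$. Thus $x\in K\cap\mathcal A$, and
$$\langle u_0,v\rangle=\langle u_j,2^{\beta j}Df^j(x)v\rangle\qquad(j\in\mathbb Z,\ v\in\mathbb R^d).$$
By $(T_\beta)$, $u_0$ is orthogonal to a spanning set. This contradiction proves the claim.

Now apply the claim to $u'_j=e^{-\kappa|j-k|}u_j$, for any index $k$. It gives
$$\|u'\|_\infty\le C\max_je^{-\kappa|j-k|}|(A^*u)_j|+C\kappa\|u'\|_\infty.$$
For a small fixed $\kappa$ we obtain $|u_k|^2\le C\sum_je^{-2\kappa|j-k|}|(A^*u)_j|^2$. Sum over $k$. ∎

Let $\mathcal Y$ be the open set of $y$ for which all entries of $o(y)$ lie in $K^{3\sigma}$.

**Lemma 3.** *There are $\delta,C_0>0$ with $C_0\delta\le\sigma$, and an injective $C^1$ map $Z:\mathcal Y\times\{\|\xi\|<\delta\}\to\Omega$, with the following properties.*

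* *(a) $G(Z(y,\xi))=\xi$ and $\|Z(y,\xi)-o(y)\|\le C_0\|\xi\|$.*
* *(b) Every string $z$ in $K^\sigma$ with $\|G(z)\|<\delta$ is in the range of $Z$.*
* *(c) The Jacobian $\mathcal J(y,\xi)$ of $Z$ equals $\det\partial_yZ_m$ and lies in $[1/C,C]$.*
* *(d) If $\beta>0$ and $m,j$ are fixed, then $Z_j$ and $\mathcal J$ have moduli of continuity independent of $J$, for the metric $|y-y'|+\|\xi-\xi'\|$.*

*Proof.* On $\Omega$, put $N=(AA^*)^{-1}$ and $R=A^*N$. Then $AR$ is the identity. By Lemma 2, $N$ is bounded and $\|R\|\le C_0$ for some $C_0\ge1$. Take $\delta=\sigma/C_0$, and consider the $C^1$ vector field $V_\xi(z)=R(z)\xi$.

Its solution $z^s$ from $z^0=o(y)$ satisfies $G(z^s)=s\xi$ and $\|z^s-o(y)\|\le C_0s\|\xi\|$. It therefore stays in a compact subset of $\Omega$ for $0\le s\le1$. Define $Z(y,\xi)=z^1$. This gives (a).

We recover $(y,\xi)$ from $z=Z(y,\xi)$ by setting $\xi=G(z)$ and flowing backwards for unit time. So $Z$ is injective. Started from a string as in (b), the same backward flow stays in $K^{2\sigma}$ and ends at a true orbit. This proves (b).

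(c) The coordinates $(z_m,G(z))$ on strings preserve volume, because the change of variables is triangular with identity diagonal. In these coordinates, the time-one map of $V_\xi$ translates the second component by $\xi$. Its Jacobian at $o(y)$ is therefore $\det\partial_yZ_m$. This is also the Jacobian of $Z$, which reads $(y,\xi)\mapsto(Z_m,\xi)$. By Liouville's formula,
$$\log\mathcal J=\int_0^1\operatorname{div}V_\xi(z^s)\,ds,\qquad\operatorname{div}V_\xi=\sum_{j=m}^J\sum_{i=1}^d\big[(\partial_{j,i}R)\xi\big]_{j,i}.\tag{3}$$
Here $\partial_{j,i}$ is differentiation in the $i$th coordinate of $z_j$.

The operator $\partial_{j,i}A$ has at most one nonzero block, and its norm is at most $C$. Since $\partial N=-N\,\partial(AA^*)\,N$, we get $\|\partial_{j,i}R\|\le C$. So the $(j,i)$ term in (3) is at most $C\|\xi\|/w_j$ in absolute value. Summing proves (c).

(d) Let $\mathsf W$ multiply the $j$th entry by $e^{-\kappa(j-m)}$, and put $\mathsf d(z,z')=\|\mathsf W(z-z')\|_\infty$. Call an operator function $T$ on $\Omega$ *local* if
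$$\|T\|\le C,\qquad\|\mathsf WT\mathsf W^{-1}\|\le C,\qquad\|\mathsf W(T(z)-T(z'))\|\le C\,\mathsf d(z,z').$$
The bidiagonal operators $A$ and $A^*$ are local. Products of local functions are local, because, with primes denoting evaluation at $z'$,
$$\mathsf W(TS-T'S')=\mathsf W(T-T')S+(\mathsf WT'\mathsf W^{-1})\,\mathsf W(S-S').\tag{4}$$
Since $AA^*$ is tridiagonal, conjugation by $\mathsf W$ changes it by $O(\kappa)$ in norm. Hence $\mathsf WN\mathsf W^{-1}$ is bounded for a small fixed $\kappa$. The identity $N-N'=N(A'A'^*-AA^*)N'$ then shows that $N$ is local. So $R$ is local, and
$$\|\mathsf W(V_\xi(z)-V_{\xi'}(z'))\|_\infty\le C\big(\mathsf d(z,z')+\|\xi-\xi'\|\big).$$
By Gronwall's inequality, for $0\le s\le1$,
$$\mathsf d(z^s,z'^s)\le C\big(\mathsf d(o(y),o(y'))+\|\xi-\xi'\|\big).$$
The orbits stay in a bounded set, so $\mathsf d(o(y),o(y'))\to0$ as $|y-y'|\to0$, uniformly in $J$. This proves the claim for $Z_j$.

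Next, $\partial_{j,i}R$ is a sum of products of local factors and one factor $\partial_{j,i}A$ or $\partial_{j,i}A^*$. That factor is a single block, bounded and uniformly continuous in $z_j$. By (4), each fixed term of the sum in (3) has a modulus of continuity for $\mathsf d(z,z')+\|\xi-\xi'\|$ that is independent of $J$. The terms are dominated by $C2^{-\beta(j-m)}$, so the claim for $\mathcal J$ follows. ∎

## 4. The law of the shadowing point

Keep $K$ as in §3, now with $0<\beta<\frac12$. Choose
$$\alpha=\min\{\beta,\tfrac1{2d+10}\},\qquad0<\varepsilon<\min\{\tfrac\alpha d,\tfrac12-\beta\},\qquad h_j=2^{-j(1/2+\alpha)},\qquad r_j=2^{-j(1/2-\varepsilon)}.$$
Let $m_0$ be any sufficiently large integer. For $j>m_0$, define the bad event
$$B_j=\Big\{\max_{2^{j-1}\le k\le2^j}|x_k-\Phi_{\log(k/2^{j-1})}x_{2^{j-1}}|>r_j/2\Big\}.$$
Lemma 1(a) gives
$$\mathbb P(B_j\mid x_{2^{j-1}})\le C\exp(-c\,2^{2\varepsilon j}).\tag{5}$$
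Let $B_{m_0}$ be the whole space. Let $M$ be the last $j\ge m_0$ for which $B_j$ occurs. It is almost surely finite.

Fix $m\ge m_0$. The events $\mathcal E_J=B_m\cap B_{m+1}^c\cap\dots\cap B_J^c$ decrease to $\{M=m\}$. Take independent variables $U_j$ with density $\varphi$, independent of the urn. On $\mathcal E_J$, the smoothed string $\hat z=(x_{2^j}+h_jU_j)_{m\le j\le J}$ has the bounded Lipschitz subprobability density
$$p_J(z)=\mathbb E\Big[1_{\mathcal E_J}\prod_{j=m}^J\varphi_{h_j}(z_j-x_{2^j})\Big].$$
We allow $J=m$ here, and we evaluate $p_j$ on longer strings by ignoring the later entries.

If $p_J(z)>0$, then $|G(z)_j|\le r_j/2+Ch_{j-1}\le r_j$. So $G(z)$ lies in
$$\Xi=\{\xi:|\xi_j|\le r_j\text{ for }m<j\le J\}.$$
On $\Xi$ we have $\|\xi\|\le Cr_m<\delta$. Since $r_m2^{\beta m}\to0$, Lemma 3(a) gives
$$|Z_j(y,\xi)-f^{j-m}y|\le C\,(r_m2^{\beta m})\,2^{-\beta j}\le2^{-\beta j}\qquad(y\in\mathcal Y,\ \xi\in\Xi).\tag{6}$$

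Consider the event that $\mathcal E_J$ occurs and $\hat z=Z(y,\xi)$ for some, necessarily unique, pair $(y,\xi)$. Let $\nu_{m,J}$ be the law of $((x_n)_n,y)$ restricted to this event. By change of variables, its $y$-marginal has density
$$\rho_{m,J}(y)=\int_\Xi p_J(Z(y,\xi))\,\mathcal J(y,\xi)\,d\xi\qquad(y\in\mathcal Y).\tag{7}$$

**Lemma 4.** *Uniformly in $J>m\ge m_0$ and $y\in\mathcal Y$,*
$$c\inf_{|u-y|\le2^{-\beta m}}p_m(u)\le\rho_{m,J}(y)\le Ch_m^{-d}\,\mathbb P(B_m).$$

*Proof.* Write $Z=Z(y,\xi)$, and put
$$g_j=\mathcal N_{2^{1-j}\Sigma(f^{j-1-m}y)}(\xi_j),\qquad a_j=C2^{j(d/2-\alpha)}.$$
Note that $g_j$ depends only on $y$ and $\xi_j$. We claim that, for $\xi\in\Xi$ and $m<j\le J$,
$$|p_j(Z)-p_{j-1}(Z)\,g_j|\le a_j\,p_{j-1}(Z).\tag{8}$$

Condition on the past at time $n=2^{j-1}$. Only states $x_n=x$ with $|x-Z_{j-1}|\le h_{j-1}$ contribute. For these states we must show that $\mathbb E[1_{B_j^c}\varphi_{h_j}(Z_j-x_{2n})\mid x_n=x]$ is within $a_j$ of $g_j$. We do this in four steps.

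* Removing the indicator costs $Ch_j^{-d}\exp(-c2^{2\varepsilon j})$, by (5).
* Passing to $\mathcal N_{\Sigma(x)/n}(Z_j-f(x))$ costs $Cn^{d/2-\alpha}$, by Lemma 1(b).
* Replacing the argument by $\xi_j=Z_j-f(Z_{j-1})$ costs $Cn^{(d+1)/2}h_{j-1}=Cn^{d/2-\alpha}$.
* Replacing $\Sigma(x)$ by $\Sigma(f^{j-1-m}y)$ costs $Cn^{d/2-\beta}$, by (6).

This proves (8). By induction,
$$p_m(Z_m)\prod_{j=m+1}^J(g_j-a_j)_+\le p_J(Z)\le p_m(Z_m)\prod_{j=m+1}^J(g_j+a_j).\tag{9}$$
The summable sequence $\eta_j=C2^{-j(\alpha-d\varepsilon)}$ satisfies
$$\int_{|\xi_j|\le r_j}a_j\,d\xi_j\le\eta_j,\qquad1-\eta_j\le\int_{|\xi_j|\le r_j}g_j\,d\xi_j\le1.\tag{10}$$
We may assume $\eta_j\le\frac14$ for $j>m_0$. The integrals over $\Xi$ of the two products in (9) then lie between $\prod(1-2\eta_j)>0$ and $\prod(1+\eta_j)<\infty$. Now use Lemma 3(c), the bound (6) at $j=m$, and $p_m\le Ch_m^{-d}\mathbb P(B_m)$. ∎

Fix a compact neighbourhood $Q'\subset\operatorname{int}\Delta$ of $Q$.

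**Lemma 5.** *If $m_0$ is large, then $p_m>0$ on $Q'$ for every $m\ge m_0$.*

*Proof.* Let $u\in Q'$ and $n=2^m$. Since $nh_m\to\infty$, some composition of $n$ balls has proportions within $h_m/2$ of $u$. It contains at least $cn$ balls of every colour. It is therefore reached by a sequence of draws whose last $\ell=\lfloor cn/2\rfloor$ draws all have colour $1$. This sequence has positive probability.

Along an orbit $\bar x_k=\Phi_{\log k}y$ we have $\frac{d}{dk}(k\bar x_k)=\pi(\bar x_k)$, and $\max\pi^1<1$. So the sequence differs from any such orbit by a fixed positive amount at time $n-\ell$ or at time $n$. Hence $B_m$ occurs, and $p_m(u)>0$. ∎

The measures $\nu_{m,J}$ live on the compact space $\Delta^{\mathbb N}\times\overline{K^{3\sigma}}$. Any subsequential weak limit $\nu_m$, as $J\to\infty$, has three properties.

**(I)** *$\nu_m$-almost everywhere, $|x_k-\Phi_{\log k}(f^{-m}y)|\le k^{-\beta}$ for all $k\ge2^m$.*

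Indeed, let $m\le j<J$ and $2^j\le k\le2^{j+1}$. Under $\nu_{m,J}$, the first inequality in (6) bounds this distance by $r_{j+1}/2+Ch_j+C(r_m2^{\beta m})2^{-\beta j}$. This is at most $k^{-\beta}$ when $m_0$ is large. Closed conditions pass to weak limits.

**(II)** *The path marginal of $\nu_m$ lies between the measures*
$$\mathbb P(\,\cdot\,;\ M=m,\ x_{2^j}\in K^{\sigma/2}\text{ for all }j\ge m)\quad\text{and}\quad\mathbb P(\,\cdot\,;\ M=m).$$

This follows from Lemma 3(b), from $h_m<\sigma/2$, and from $\mathcal E_J\downarrow\{M=m\}$.

**(III)** *The $y$-marginal of $\nu_m$ has a density bounded by $Ch_m^{-d}\mathbb P(B_m)$.*

This follows from Lemma 4.

## 5. Proofs of Theorems A and B

### Theorem A: construction of $Y$

Take $K=\Delta$. Then $\mathcal Y=\Delta^{3\sigma}$ does not depend on $J$, and $\rho_{m,J}$ vanishes outside $\Delta^{2\sigma}$.

We show that $(\rho_{m,J})_J$ is equicontinuous for fixed $m$. Take $m<L<L'<J$, and modify (7) in three steps. All the errors are uniform in $y$ and $J$.

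1. Replace $p_J(Z)$ by $p_L(Z)\prod_{j>L}g_j$. Telescoping (8), and using (9) and (10), bounds the error by $C_m\sum_{j>L}\eta_j$.
2. Let $\xi'$ be $\xi$ with the entries $j>L'$ set to zero. Replace $\xi$ by $\xi'$ in the factor $p_L(Z)\mathcal J$. As $L'\to\infty$ we have $\sup_\Xi\|\xi-\xi'\|\to0$. So for fixed $L$ the error tends to $0$, by Lemma 3(d).
3. The variables $\xi_j$ with $j>L'$ now integrate out to a factor between $\prod_{j>L'}(1-\eta_j)$ and $1$. Replace this factor by $1$. This error also tends to $0$ as $L'\to\infty$.

What remains is an integral over a fixed compact set. By Lemma 3(d), its integrand is bounded and equicontinuous in $y$ as $J$ varies. Choosing first $L$ and then $L'$ large proves equicontinuity.

By Arzelà–Ascoli, we can choose the subsequence defining $\nu_m$ so that $\rho_{m,J}$ converges uniformly to a continuous function $\rho_m$. By (II), the path marginal of $\nu_m$ is exactly $\mathbb P(\,\cdot\,;M=m)$. Put $Y=f^{-m}y$ under $\nu_m$, and sum over $m\ge m_0$. This defines a coupling of the urn with $Y$. Assertion 1 follows from (I) and (5).

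The density of $Y$ is
$$\rho(u)=\sum_{m\ge m_0}\rho_m(f^mu)\,|\det Df^m(u)|.$$
By Lemma 4 and (5), the $m$th term is at most $C^m\exp(-c2^{2\varepsilon m})$. By (1), it vanishes unless $|u|\le C2^m$. So $\rho$ is continuous and $\rho(u)\le Ce^{-|u|^c}$.

Given $u$, the closed ball of radius $2^{-\beta m}$ about $f^mu$ lies in $Q'$ for large $m$. Lemmas 4 and 5 show that the $m$th term is then positive. This proves assertion 2.

### Theorem A: the three cases

For $x\in\mathcal A$, the vector $D\Phi_t(x)F(x)=F(\Phi_tx)$ is bounded. So $F(x)$ is an admissible vector in $(T_\beta)$ for every $\beta\ne0$.

(a) When $d=1$, only the zeros of $F$ remain to be checked. There $(T_\beta)$ means $F'(x)\ne-\beta$. Zeros with $F'\ne0$ are isolated, so only countably many $\beta$ are excluded.

(b) Every $x\in\mathcal A$ lies on a strong stable manifold and a strong unstable manifold of points of basic sets. For some fixed $\lambda_0>0$, tangent vectors to these manifolds are $O(e^{-\lambda_0|t|})$ in forward and backward time respectively [FH]. Strong transversality says that these vectors and $F(x)$ span $\mathbb R^d$. Hence
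$$(T_\beta)\text{ holds on }\mathcal A\text{ whenever }0<|\beta|<\lambda_0.\tag{11}$$

(c) By compactness, $\langle v,DFv\rangle\ge-b|v|^2$ on $\mathcal A$ for some $0<b<\frac12$. So $|D\Phi_t(x)v|\le e^{b|t|}|v|$ for $t\le0$. Take $\beta\in(b,\frac12)$. ∎

### Theorem B

**Proposition 6.** *Let $K$ be a compact invariant set on which $(T_\beta)$ holds for some $\beta\in(0,\frac12)$. Let $\mathcal P$ be an asymptotic property that implies convergence to $K$. Then $\mathbb P((x_n)\in\mathcal P)>0$ if and only if $\operatorname{Leb}(S_{\mathcal P})>0$.*

*Proof.* Choose $\sigma$ so small that $K^{2\sigma}\subset Q'$. By (I), the conditions $(x_n)\in\mathcal P$ and $y\in f^mS_{\mathcal P}$ agree $\nu_m$-almost everywhere.

Suppose the probability is positive. Take $m=m_0$ so large that it remains positive after intersecting with $\{M=m\}$ and $\{x_{2^j}\in K^{\sigma/2}\text{ for all }j\ge m\}$. Then (II) and (III) give $\operatorname{Leb}(f^mS_{\mathcal P})>0$.

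Conversely, suppose $\operatorname{Leb}(S_{\mathcal P})>0$. For large $m$, there is a compact set $D\subset f^mS_{\mathcal P}$ of positive measure whose forward $f$-orbit stays in $K^\sigma$. Lemmas 4 and 5 give $\inf_J\nu_{m,J}(y\in D)>0$. Since $D$ is closed, $\nu_m(y\in D)>0$. Now apply (II). ∎

At a zero $x$ of $F$, condition $(T_\beta)$ holds unless $DF(x)$ has an eigenvalue with real part $-\beta$. By continuity of the spectrum, the zero set is a finite union of compact sets $K_i$, on each of which a single $\beta_i\in(0,\frac12)$ works.

The limit of a convergent orbit is a zero of $F$. The same holds almost surely for the urn, because $M<\infty$. Apply Proposition 6 to the property "converges to a point of $E\cap K_i$", for each $i$. For a periodic orbit, choose $\beta$ so that $-\beta$ is not the real part of a Floquet exponent, and apply Proposition 6 directly.

In these cases $S_{\mathcal P}$ is flow invariant, and every orbit enters $\Delta$. So $S_{\mathcal P}$ has positive measure exactly when $S_{\mathcal P}\cap\Delta$ does. ∎

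## 6. Proof of Theorem C

The flow extends to the sphere $\mathbb R^d\cup\{\infty\}$, with a hyperbolic source at infinity. We can therefore use the following standard facts about $C^2$ Axiom A flows with strong transversality.

**(H1)** [Pi] Every pseudo-orbit with sufficiently small jumps is uniformly close to a reparametrised true orbit.

**(H2)** [BR, Y] For each $\eta>0$, the set $\Lambda_i$ has a neighbourhood $U$ such that, for all $\ell\ge1$,
$$\operatorname{Leb}\{y:f^jy\in U\text{ for }0\le j<\ell\}\le C2^{-(\gamma_i-\eta)\ell}.$$

**(H3)** (Volume lemma and Gibbs property [BR, FH].) Let $\mathcal B_t(x,\tau)$ be the set of points whose orbits stay within $\tau$ of the orbit of $x$ during $[0,t]$. There is an invariant probability measure $\mu_i$ with support $\Lambda_i$ such that, for small $\tau$,
$$\operatorname{Leb}\mathcal B_t(x,\tau)\ge c_\tau e^{-\gamma_it}\mu_i(\mathcal B_t(x,2\tau))\qquad(x\in\Lambda_i,\ t\ge0).$$

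**(H4)** [BR, §5] The open basins of the attractors cover Lebesgue-almost every point. For an attractor $\Lambda_i$, the measure $\mu_i$ is its SRB measure, and almost every orbit in the basin equidistributes to $\mu_i$. If $\Lambda_i$ is an equilibrium or is topologically mixing, then $(\Phi_t)_*\nu\to\mu_i$ for every absolutely continuous probability measure $\nu$ on the basin.

Assertions 2 and 3 follow at once from (H4) and Theorem A, with $\omega_i$ the integral of $\rho$ over the basin. For assertion 1 we need a global volume estimate, which Lemma 3 also supplies.

**Lemma 7.** *For closed $E$ and open $O$,*
$$\limsup_J\tfrac1J\log_2\operatorname{Leb}(\Delta\cap f^{-J}E)\le-\inf_EI,\qquad\liminf_J\tfrac1J\log_2\operatorname{Leb}(\Delta^1\cap f^{-J}O)\ge-\inf_OI.$$

*Proof.* We use Lemma 3 with $K=\Delta$, $m=0$ and $\sigma<\frac13$.

*Upper bound.* Let $\gamma=\inf_EI$. If $\gamma=\infty$, then $f^J\Delta$ misses $E$ for large $J$. So assume $\gamma<\infty$, and fix $\eta>0$. Choose $\tau$ so small that the sets $U_i=\Lambda_i^\tau$ have these properties:

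* They are disjoint, and $f(U_i)\cap U_{i'}=\emptyset$ for $i\ne i'$.
* (H2) holds for $\Lambda_i^{2\tau}$.
* If $\overline{W^u(\Lambda_i)}$ misses $E$, then no forward orbit from $U_i$ meets $E$.

The last property follows from (H1). Given an orbit from $U_i$ to $E$, precede it by a backward orbit in $\Lambda_i$. A shadowing orbit stays near $\Lambda_i$ in the past, so it lies in $W^u(\Lambda_i)$. It also passes close to $E$, which is impossible for small $\tau$.

The compact set $\Delta\setminus\bigcup_iU_i$ consists of wandering points, so an $f$-orbit visits it a bounded number of times. Hence, for $y\in\Delta\cap f^{-J}E$, the times $0,\dots,J$ split into $k\le k_0$ intervals, where $k_0$ depends only on $\tau$. Each interval is either a single time or a stay in one $U_i$ with $\gamma_i\ge\gamma$. The number of such labelled partitions is polynomial in $J$.

Fix one partition, with left endpoints $0=j_1<\dots<j_k$. Let $S$ be the set of $y$ that follow it. Take a small $\beta>0$, as (11) allows. Let $\xi$ be supported on $j_2,\dots,j_k$, with entries of size at most $c2^{-\beta J}$. Choose $c$ so that $\|\xi\|<\min\{\delta,\tau/C_0\}$.

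The string $Z(y,\xi)$ is then $\tau$-close to $o(y)$, and it is a true orbit on each interval. The map
$$(y,\xi_{j_2},\dots,\xi_{j_k})\mapsto(Z_{j_1},\dots,Z_{j_k})\tag{12}$$
is $(y,\xi)\mapsto(Z_0,\xi)$ followed by a volume-preserving triangular map. So it is injective, with Jacobian $\mathcal J$. For $y\in S$, (H2) confines the coordinate of an interval of length $\ell$ to a set of volume at most $C2^{-(\gamma-\eta)\ell}$. Therefore
$$\operatorname{Leb}(S)\,(c2^{-\beta J})^{d(k-1)}\le C2^{-(\gamma-\eta)J}.$$
The upper limit is thus at most $-\gamma+\eta+dk_0\beta$. Let $\beta\to0$, and then $\eta\to0$.

*Lower bound.* First let $O'$ be an open set meeting $\Lambda_i$. Choose a small $\tau$ and an open set $O''$ meeting $\Lambda_i$ whose closed $\tau$-neighbourhood lies in $O'$. Take a maximal subset of $\Lambda_i\cap\Phi_{-t}O''$ whose orbits are $2\tau$-separated over $[0,t]$. The corresponding sets $\mathcal B_t(x,\tau)$ are disjoint and lie in $\Delta\cap\Phi_{-t}O'$. The sets $\mathcal B_t(x,2\tau)$ cover $\Lambda_i\cap\Phi_{-t}O''$. By (H3) and invariance,
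$$\operatorname{Leb}(\Delta\cap\Phi_{-t}O')\ge c_\tau\,\mu_i(O'')\,e^{-\gamma_it},\qquad\mu_i(O'')>0.\tag{13}$$

Now suppose $O$ meets $\overline{W^u(\Lambda_i)}$. Choose $a\in W^u(\Lambda_i)$ and $r>0$ with $B(a,2r)\subset O$. For a suitable $C_1$ and all large integers $s$, the ball $O'=B(f^{-s}a,C_12^{-\lambda_0s})$ meets $\Lambda_i$ and lies in $\Delta$.

Use Lemma 3 with $\beta=-\lambda_0/2$, so that $w_j=2^{\lambda_0(J-j)/2}$. Fix $s$ with $2C_12^{-\lambda_0s/2}<\min\{\delta,r/C_0\}$. For $J>s$, set
$$S_1=\Delta\cap f^{-(J-s)}O',\qquad S_2=O'\cap f^{-s}B(a,r).$$
Each pair $(z_0,z_{J-s})\in S_1\times S_2$ defines a string in $\Delta$ with a single jump, at index $J-s$. This jump satisfies $\|\xi\|<\min\{\delta,r/C_0\}$. By Lemma 3, the string equals $Z(y,\xi)$ for some $y\in\Delta^1$ with $|f^Jy-z_J|<r$. In particular $f^Jy\in O$.

The Jacobian of (12) is bounded, so
$$\operatorname{Leb}(S_1)\operatorname{Leb}(S_2)\le C\operatorname{Leb}(\Delta^1\cap f^{-J}O).$$
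The set $S_2$ is open, nonempty and independent of $J$. Applying (13) to $S_1$ shows that the lower limit is at least $-\gamma_i$. ∎

We now prove assertion 1 for $\Phi_{\log n}Y$. For the lower bound, write $\log n=s+J\log2$ with $0\le s<\log2$. The density of $\Phi_sY$ is uniformly bounded below on $\Delta^1$, so Lemma 7 applies.

For the upper bound, fix a small $\eta>0$. By (1), we can write $\log n=s+J\log2$, where $s=\eta\log n+O(1)$ and $\Phi_s$ maps $\{|y|\le n^\eta\}$ into $\Delta$. The density of $\Phi_sY$ is at most $Ce^{Cs}$. Hence, for closed $E$,
$$\mathbb P(\Phi_{\log n}Y\in E)\le Cn^{C\eta}\operatorname{Leb}(\Delta\cap f^{-J}E)+\mathbb P(|Y|>n^\eta).$$
The last term decays faster than any power of $n$. Apply Lemma 7 and let $\eta\to0$.

Finally, $I$ has compact level sets. By Theorem A, $x_n$ and $\Phi_{\log n}Y$ are exponentially equivalent at speed $\log n$. They therefore satisfy the same large deviation principle [DZ, Theorem 4.2.13]. ∎

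## 7. Proof of Theorem D

Let $D$ be a compact interval that contains $[a,b]$ in its interior and contains no zero of $F$. On $D$, the density of $\Phi_tY$ is $\rho(\Phi_{-t}x)\,\partial_x\Phi_{-t}(x)$. The first factor tends uniformly to $\rho(s)>0$. The second is
$$\partial_x\Phi_{-t}(x)=\frac{F(\Phi_{-t}x)}{F(x)}=\exp\Big(-\int_0^tF'(\Phi_{-u}x)\,du\Big)=e^{-\lambda t+o(t)}.\tag{14}$$
Any two points of $D$ differ by a bounded time shift. So the values of (14) at two such points have a ratio bounded uniformly in $t$.

It follows that moving $a$ and $b$ by $n^{-\beta}$ changes $\mathbb P(\Phi_{\log n}Y\in[a,b])$ by a factor $1+O(n^{-\beta})$. The error $Ce^{-n^c}$ in Theorem A is negligible compared with $n^{-\lambda+o(1)}$. This proves the first formula.

If $\lambda>0$, the integrand defining $H$ is bounded, because $F$ is $C^2$. We have $H'F=\lambda H$ and $H(x)\sim x-s$ as $x\to s$. Hence $H(\Phi_{-t}x)=e^{-\lambda t}H(x)$, and $e^{\lambda t}(\Phi_{-t}x-s)\to H(x)$. This gives the second formula.

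If $|F(x)|\sim\kappa|x-s|^k$, then $\frac{d}{dt}|\Phi_{-t}x-s|^{1-k}\to(k-1)\kappa$ uniformly on $D$. So $|F(\Phi_{-t}x)|\sim\kappa((k-1)\kappa t)^{-k/(k-1)}$. Integrating (14) over $[a,b]$ gives the third formula. ∎

## References

[B96] M. Benaïm, A dynamical system approach to stochastic approximations, *SIAM J. Control Optim.* 34 (1996), 437–472.

[B99] M. Benaïm, Dynamics of stochastic approximation algorithms, *Séminaire de Probabilités XXXIII*, Springer, 1999.

[BH] M. Benaïm and M. W. Hirsch, Dynamics of Morse–Smale urn processes, *Ergodic Theory Dynam. Systems* 15 (1995), 1005–1030.

[BR] R. Bowen and D. Ruelle, The ergodic theory of Axiom A flows, *Invent. Math.* 29 (1975), 181–202.

[BWZ] A. Budhiraja, A. Waterbury and P. Zoubouloglou, Large deviations for empirical measures of self-interacting Markov chains, *Stochastic Process. Appl.* (2025).

[DZ] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

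[FH] T. Fisher and B. Hasselblatt, *Hyperbolic Flows*, EMS, 2019.

[F17] S. Franchini, Large deviations for generalized Polya urns with arbitrary urn function, *Stochastic Process. Appl.* 127 (2017); arXiv:1412.5762.

[F25] S. Franchini, Elephant random walk with multiple extractions, arXiv:2507.06478.

[F26] S. Franchini, Cumulant generating function of the Hill–Lane–Sudderth urn model, arXiv:2611.23778.

[HLS] B. Hill, D. Lane and W. Sudderth, A strong law for some generalized urn processes, *Ann. Probab.* 8 (1980), 214–226.

[K] Y. Kifer, Principal eigenvalues, topological pressure, and stochastic stability of equilibrium states, *Israel J. Math.* 70 (1990), 1–47.

[M] R. Mañé, Characterizations of AS diffeomorphisms, in *Geometry and Topology*, Lecture Notes in Math. 597, Springer, 1977.

[P90] R. Pemantle, Nonconvergence to unstable points in urn models and stochastic approximations, *Ann. Probab.* 18 (1990), 698–712.

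[P91] R. Pemantle, When are touchpoints limits for generalized Pólya urns?, *Proc. Amer. Math. Soc.* 113 (1991), 235–243.

[Pi] S. Yu. Pilyugin, Shadowing in structurally stable flows, *J. Differential Equations* 140 (1997), 238–265.

[RT] O. Raimond and P. Tarrès, Non-convergence to unstable equilibriums for continuous-time and discrete-time stochastic processes, arXiv:2311.02978.

[Y] L.-S. Young, Large deviations in dynamical systems, *Trans. Amer. Math. Soc.* 318 (1990), 525–543.
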